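# Sharp convergence rates of polynomial chaos for lognormal diffusion: a phase transition at smoothness $d/2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast polynomial chaos converges for parabolic and elliptic diffusion with coefficient $e^b$, where $b$ is a Gaussian field of Matérn smoothness $\alpha$ given by its full trigonometric Karhunen–Loève expansion. For $\alpha>d/2$ the best $n$-term error is $n^{-\alpha/d+o(1)}$. This improves the known exponent by $1/2$, is attained by the stochastic Galerkin method, and cannot be improved by any other representation of the field. For $\alpha<d/2$ there is no algebraic rate: the error is $\exp(-\Theta((\log n)^{1/2+\alpha/d}))$. For $\alpha=d/2$ the rate is algebraic, with an exponent of order $1/\sigma$ for large amplitude $\sigma$. In particular, Karhunen–Loève coordinates can be much worse than wavelet coordinates, as suggested by Bachmayr, Cohen, DeVore and Migliorati.

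## 1. Introduction

### 1.1 The problem

Klioba and Seifert [KS] prove convergence rates for the polynomial chaos Galerkin method for random parabolic equations. They assume uniform coercivity and finitely many random variables, obtained for example by truncating a Karhunen–Loève (KL) expansion. Their estimates deteriorate with the number of variables. We ask how the error depends on the number of chaos terms for the untruncated field, in the standard lognormal model.

Let $D\subset\mathbb R^d$ be a bounded Lipschitz domain, let $V=H_0^1(D)$ with norm $\|\nabla v\|_{L^2}$, and let $f\in L^\infty(D)$ be real and nonzero. For real $g\in C(\overline D)$ put $A_g=-\operatorname{div}(e^g\nabla\,\cdot\,)$, with Dirichlet conditions. Let
$$b=b(y)=\sum_{j\ge1}y_j\psi_j,$$
where the $y_j$ are independent standard Gaussians with joint law $\gamma$. We consider two problems, each with an energy space $X$ and a weaker space $X_0$.

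- **(P)** $\partial_tu+A_bu=0$ on $(0,T)$ and $u(0)=f$. Here $X=L^2(0,T;V)\cap H^1(0,T;V^*)$ and $X_0=L^2((0,T)\times D)$.
- **(E)** $A_bu=f$. Here $X=V$ and $X_0=L^2(D)$.

Expand $u=\sum_\nu u_\nu H_\nu(y)$ in orthonormal tensor Hermite polynomials, indexed by finitely supported $\nu\in\mathbb N_0^{\mathbb N}$. Write $P_\Lambda u=\sum_{\nu\in\Lambda}u_\nu H_\nu$ and
$$e_n=\inf_{\#\Lambda\le n}\|u-P_\Lambda u\|_{L^2(\gamma;X)}.$$
No method whose output has $n$ Hermite terms, adaptive or not, has error below $e_n$.

**The trigonometric model.** Let $D\subseteq Q=(0,\pi)^d$. Take one of the systems
$$\{\cos kx\}_{k\ge0},\qquad\{1,\cos2kx,\sin2kx\}_{k\ge1},\qquad\{\sin kx\}_{k\ge1}.$$
For (P) we allow only the first two. Let $(\varphi_j)$ be the resulting orthonormal tensor basis of $L^2(Q)$. Write $-\Delta\varphi_j=\omega_j^2\varphi_j$ and order by increasing $\omega_j$, so that $1+\omega_j\asymp j^{1/d}$. Set
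$$\psi_j=\sigma\sqrt{\lambda_j}\,\varphi_j,\qquad\lambda_j\asymp j^{-1-2s},\qquad s>0.\tag{1}$$
The parameter $\sigma\ge1$ tracks the amplitude. Smaller amplitudes can be absorbed into $\lambda_j$.

The model includes:

- the KL expansion for the covariance $\sigma^2(1-\Delta)^{-\alpha-d/2}$ on $Q$, with $s=\alpha/d$;
- the KL expansion of the Brownian bridge, with $d=1$ and $s=1/2$;
- after scaling, the periodic KL expansion of any Matérn field of smoothness $\alpha=ds$ on $D$, constructed in [BCM, §§2–3]. The argument there gives two-sided eigenvalue bounds when the torus is large.

### 1.2 Previous results

Improving on Hoang and Schwab [HS], Bachmayr, Cohen, DeVore and Migliorati [BCDM] proved $e_n\lesssim n^{-1/q}$ for (E) whenever
$$\sup_x\sum_j\rho_j|\psi_j(x)|<\infty\quad\text{and}\quad(\rho_j^{-1})\in\ell^q.\tag{2}$$
For (1) this gives every rate below $s-1/2$, and nothing when $s\le1/2$. The holomorphic theory of [DNSZ] also covers parabolic equations, and it was extended in [MSZ, MMSZ]. For (1) these works lead to the same exponent $s-1/2$.

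For wavelet-type expansions of Matérn fields [BCM] and the Schauder expansion of the Brownian bridge [BCDM], condition (2) gives every rate below $s$. This led [BCDM, §7] to suggest that the KL representation might be suboptimal. That comparison is between upper bounds, and the Brownian bridge experiments in [EST] favour the KL expansion.

Subalgebraic lower bounds are known for the worst case over all Lipschitz operators [AGM]. To my knowledge, none was known for (E) or (P), and the true rate for (1) was not known for any $s$.

### 1.3 New results

**Theorem 1.** Consider (P) or (E) in the trigonometric model, in any dimension $d\ge1$.

**(a)** If $s>1/2$, then for every $\delta>0$ there are $c,C>0$ such that
$$c\,n^{-s}\le e_n\le C\,n^{-s+\delta}\qquad(n\ge1).$$

**(b)** If $s\le1/2$, there are $c,C>0$, independent of $\sigma$, such that for all $n\ge n_0(\sigma)$
$$\exp\Big(-\frac C\sigma(\log n)^{s+1/2}\Big)\le e_n\le\exp\Big(-\frac c\sigma(\log n)^{s+1/2}\Big).$$
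If $s<1/2$, or if $\sigma$ is large enough, the lower bound also holds with $X_0$ in place of $X$.

**(c)** For every $s>0$ there is $c>0$ such that every subspace $X_n\subset X$ of dimension at most $n$ satisfies
$$\mathbb E\operatorname{dist}_X(u,X_n)^2\ge c\,n^{-2s}.$$

By (c), no representation of the field gives a rate above $s$. So the known wavelet rates are optimal, and for $s>1/2$ the KL expansion matches them.

For $s<1/2$, part (b) shows that the KL–Hermite coefficients belong to no $\ell^p$ with $p<2$. This includes the exponential covariance ($\alpha=1/2$) in dimensions two and three. For a large multiple of the Brownian bridge, the KL exponent is of order $1/\sigma$, whereas the Schauder expansion retains every rate below $1/2$.

The upper bound in (a) follows from a general theorem. Let $\mathcal E$ be a real separable Banach space and $X$ a separable Hilbert space, complexified when needed. Consider the following hypothesis.

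**(H)** For some $r,K>0$, the $X$-valued map $G$ is holomorphic on $\{g+\zeta:g\in\mathcal E,\ \zeta\in\mathcal E_{\mathbb C},\ \|\zeta\|<r\}$ and satisfies $\|G(g+\zeta)\|\le Ke^{K\|g\|}$ there.

**Theorem 2.** Let $G$ satisfy (H), let $0<q\le2$, and let $\rho_j>0$. Suppose that
$$\sum_j\rho_jy_j\psi_j\ \text{ converges almost surely in }\mathcal E,\qquad(\rho_j^{-1})\in\ell^q.\tag{3}$$
Then $u=G(b)$ satisfies $(\|u_\nu\|)\in\ell^p$ with $1/p=1/q+1/2$. There are explicit nested, downward closed sets $\Lambda_n$ of cardinality $n$ with
$$\|u-P_{\Lambda_n}u\|_{L^2(\gamma;X)}\le Cn^{-1/q}.$$

Thus the absolute convergence in (2) can be replaced by convergence of a Gaussian series. By Theorem 1(b) with $1/q<s<1/2$, Theorem 2 is false for every $q>2$.

To define the stochastic Galerkin method, put
$$\mathbf a(v,w)=\mathbb E\int_De^b\nabla v\cdot\nabla w,\qquad\mathcal P_\Lambda=\operatorname{span}\{H_\nu:\nu\in\Lambda\}.$$
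For (P), the Galerkin solution $u^\Lambda\in\mathcal P_\Lambda\otimes X$ satisfies $u^\Lambda(0)=f$ and
$$\mathbb E\langle\partial_tu^\Lambda,v\rangle+\mathbf a(u^\Lambda,v)=0\qquad(v\in\mathcal P_\Lambda\otimes V).$$
For (E), $u^\Lambda$ is the $\mathbf a$-orthogonal projection of $u$ onto $\mathcal P_\Lambda\otimes V$.

**Theorem 3.** Assume (3) with $\mathcal E=C(\overline D)$ and $q\le2$. There are explicit nested, downward closed sets $\Lambda_n$ of cardinality $n$ such that $d_n=u-u^{\Lambda_n}$ satisfies, for (P),
$$\sup_{t\le T}\mathbb E\|d_n(t)\|_{L^2(D)}^2+\int_0^T\mathbf a(d_n,d_n)\,dt\le Cn^{-2/q}.$$
For (E), $\mathbf a(d_n,d_n)\le Cn^{-2/q}$.

For $s>1/2$, Theorems 2 and 3 give every rate below $s$ in the trigonometric model. They give the same rates for the exact KL expansion of a Matérn field on any bounded Lipschitz domain (§3.2).

All results concern the discretization in randomness. The constants in Theorem 1(b) are not matched, so the exact exponent at $s=1/2$ for a given amplitude remains undetermined.

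**Why the threshold is $d/2$.** A bump of height one and width $h$ has Cameron–Martin norm about $h^{-\alpha}$, spread over about $h^{-d}$ Fourier modes. For $\alpha<d/2$, each of its coordinates is therefore small. Adding a suitable bounded *complex* multiple of such a bump to $b$ nevertheless makes $A_b$ singular. We show that a polynomial needs exponentially many terms in $h^{-d}$ to reproduce this singularity.

We freely use Fernique's theorem, the Itô–Nisio theorem and the contraction principle for Gaussian series; see [LT].

## 2. The basic estimates

Both solution maps satisfy (H) with $\mathcal E=C(\overline D)$ and $r=1$. Indeed, for $\|\zeta\|<1$,
$$\operatorname{Re}e^{g+\zeta}\ge e^{-\|g\|-1}\cos1,\qquad|e^{g+\zeta}|\le e^{\|g\|+1}.$$
The Lax–Milgram and Lions theorems give unique solvability and the required bound. Holomorphy follows because inversion of operators is holomorphic.

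Now let $G$ be any map satisfying (H), let the series for $b$ converge almost surely, and let $u=G(b)$. Put $M^2=K^2\,\mathbb Ee^{2K\|b\|}$, which is finite by Fernique's theorem. For a sequence $w_j\ge0$ define
$$S_m(\nu,w)=\sum_{|\mu|=m}\binom\nu\mu w^\mu,\qquad N_p(w)=\sup_N\Big\|\sum_{j\le N}\sqrt{w_j}\,y_j\psi_j\Big\|_{L^p(\gamma;\mathcal E)}.$$
Thus $S_m(\nu,w)$ is the $m$-th elementary symmetric function of the list in which $w_j$ appears $\nu_j$ times.

**Lemma 4.** For $m\ge1$,
$$\sum_\nu S_m(\nu,w)\|u_\nu\|^2\le M^2\big(\sqrt2\,N_{2m}(w)/r\big)^{2m}.$$
For $m=0$ the left side is at most $M^2$.

*Proof.* By monotone convergence we may assume that $w$ has finite support. Cauchy's estimates give $\|\partial^\mu u\|\le C_\mu e^{K\|b\|}$. Gaussian integration by parts and Parseval's identity then give the identity used in [BCDM]:
$$\frac1{\mu!}\mathbb E\|\partial^\mu u\|^2=\sum_\nu\binom\nu\mu\|u_\nu\|^2.\tag{4}$$

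Let $\zeta_j$ be independent standard complex Gaussians, independent of $y$. Then $\mathbb E\,\zeta^\mu\overline{\zeta^{\mu'}}=\mu!\,\delta_{\mu\mu'}$. Put $Z=\sum_j\sqrt{w_j}\zeta_j\psi_j$. The $m$-th Taylor coefficient of $t\mapsto G(b+tZ)$ is
$$\sum_{|\mu|=m}\frac{w^{\mu/2}\zeta^\mu}{\mu!}\,\partial^\mu u.$$
By Cauchy's estimate its norm is at most $Ke^{K\|b\|}(\|Z\|/r)^m$. Squaring and averaging over $\zeta$ and $y$ gives
$$\sum_{|\mu|=m}\frac{w^\mu}{\mu!}\mathbb E\|\partial^\mu u\|^2\le M^2r^{-2m}\,\mathbb E\|Z\|^{2m}.$$
Separating real and imaginary parts shows $\|Z\|_{L^{2m}}\le\sqrt2N_{2m}(w)$. Now apply (4). ∎

The next lemma is a form of the classical Salem–Zygmund estimate.

**Lemma 5.** In the trigonometric model, let $Y=\sum_{2^l\le j<2^{l+1}}t_jy_j\varphi_j$. For $p\ge2$,
$$\big(\mathbb E\|Y\|_\infty^p\big)^{1/p}\le C\sqrt{p+l}\;\|t\|_{\ell^2},\qquad\|\nabla Y\|_\infty\le C2^{l/d}\|Y\|_\infty,$$
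with supremum norms over $Q$.

*Proof.* The second bound is Bernstein's inequality. It implies that $|Y|\ge\|Y\|_\infty/2$ on a subset of $Q$ of measure at least $c2^{-l}$. Hence $\|Y\|_\infty\le C\|Y\|_{L^{p+l}(Q)}$. Each $Y(x)$ is Gaussian with variance at most $C\|t\|_{\ell^2}^2$. Taking moments of order $p+l$ proves the first bound. ∎

Summing over blocks and interpolating shows that the series defined by (1) converges in $C^\vartheta(\overline Q)$, in mean and almost surely, for $0<\vartheta<\min(1,ds)$. Fix such a $\vartheta$. Splitting the series into a finite part and an independent small tail gives
$$\gamma\{\|b\|_{C^\vartheta}\le\delta\}>0\qquad\text{for every }\delta>0.\tag{5}$$

## 3. Smooth fields

### 3.1 Proof of Theorem 2

Since $\inf_j\rho_j>0$, the series for $b$ converges by the contraction principle. Fernique's theorem and Lemma 4 give a constant $C_0$ with
$$\sum_\nu S_m(\nu,\rho^2)\|u_\nu\|^2\le M^2C_0^m\,m!\qquad(m\ge0).$$
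Define
$$W_\nu=\sum_{\mu\le\nu}\binom\nu\mu\frac{\rho^{2\mu}}{(2C_0)^{|\mu|}\,|\mu|!}.$$
Then $\sum_\nu W_\nu\|u_\nu\|^2\le2M^2$. These weights combine those of [BCDM] with an order-dependent factor of the kind used in quasi-Monte Carlo theory [GKNSSS].

We claim that $\Sigma:=\sum_\nu W_\nu^{-q/2}$ is finite. Fix an integer $R>2/q$, and let $K_R=\sum_{k\ge R}\binom kR^{-q/2}\in[1,\infty)$. In $W_\nu$ keep only the term with $\mu_j=\min(\nu_j,R)$. For a fixed such $\mu$, the sum of $\binom\nu\mu^{-q/2}$ over the corresponding $\nu$ is at most $K_R^{|\mu|}$.

Since $q\le2$ and $\mu_j\le R$, we have $(|\mu|!)^{q/2}\le|\mu|!\le R^{|\mu|}|\mu|!/\mu!$. Therefore
$$\Sigma\le\sum_{\mu:\ \max_j\mu_j\le R}\frac{|\mu|!}{\mu!}\,t^\mu,\qquad t_j=RK_R(2C_0)^{q/2}\rho_j^{-q}.$$
Choose $j_0$ with $\sum_{j>j_0}t_j\le1/4$. Split $\mu=\mu'+\mu''$ into its parts on $j\le j_0$ and $j>j_0$. There are finitely many $\mu'$, and $|\mu|!\le2^{|\mu|}|\mu'|!\,|\mu''|!$. The multinomial theorem now gives
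$$\Sigma\le C\sum_{m\ge0}\Big(2\sum_{j>j_0}t_j\Big)^m<\infty.$$

Hölder's inequality yields $(\|u_\nu\|)\in\ell^p$. Enumerate the indices by increasing $W_\nu$, and let $\Lambda_n$ consist of the first $n$. This set is downward closed because $W_\nu$ is strictly increasing in each $\nu_j$. Outside $\Lambda_n$ we have $W_\nu^{-q/2}\le\Sigma/n$. Hence
$$\sum_{\nu\notin\Lambda_n}\|u_\nu\|^2\le2M^2(\Sigma/n)^{2/q}.\qquad∎$$

### 3.2 Application to Karhunen–Loève expansions

Let $1/2\le1/q<t<s$. In the trigonometric model, $\rho_j=j^t$ satisfies (3) by Lemma 5. This proves the upper bound in Theorem 1(a).

Now let $\psi_j=\sqrt{\lambda_j}\varphi_j$ be the exact KL system of a Matérn field of smoothness $\alpha=ds$ on a bounded Lipschitz domain. Its Cameron–Martin space is $H^{\alpha+d/2}(D)$, with an equivalent norm. The $\sqrt{\lambda_j}$ are the singular values of the embedding of this space into $L^2(D)$, so $\lambda_j\asymp j^{-1-2s}$.

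Put $\tau=1-t/(s+1/2)$ and $\rho_j=\lambda_j^{(\tau-1)/2}\asymp j^t$. The functions $\rho_j\psi_j=\lambda_j^{\tau/2}\varphi_j$ form an orthonormal basis, for an equivalent norm, of
$$[L^2(D),H^{\alpha+d/2}(D)]_\tau=H^{d/2+d(s-t)}(D).$$
This space embeds into $C^\kappa(\overline D)$ for some $\kappa\in(0,1)$. Thus
$$\sum_j\rho_j^2|\psi_j(x)-\psi_j(x')|^2\le C|x-x'|^{2\kappa}.$$
Kolmogorov's continuity criterion and the Itô–Nisio theorem give (3). No bound on individual eigenfunctions is needed.

### 3.3 Proof of Theorem 3

Following an idea of Gittelson [Gi], we use a slightly wider Gaussian measure.

For finitely supported $t$ we have $\sum_jt_j\rho_j\psi_j=\mathbb E[\langle t,y\rangle\sum_j\rho_jy_j\psi_j]$. Its norm is therefore at most $C\|t\|_{\ell^2}$. Consequently
$$\|b(y)\|\le C\Big(\sum_j\rho_j^{-2}y_j^2\Big)^{1/2}.$$
Choose $c>0$ so that $\epsilon_j=c\rho_j^{-2}\le1/2$, and put $\kappa_j=(1-\epsilon_j)^{-1/2}$. Since $q\le2$, the sequence $(\epsilon_j)$ is summable. The law of $\kappa y=(\kappa_jy_j)$ therefore has density proportional to $\exp(\frac12\sum\epsilon_jy_j^2)$ with respect to $\gamma$. This density dominates a positive multiple of $e^{\|b\|}$, so
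$$\mathbb E[e^{\|b\|}\Psi(y)]\le C\,\mathbb E\Psi(\kappa y)\qquad\text{for all }\Psi\ge0.$$

By the contraction principle, $(\kappa_j\psi_j)$ also satisfies (3). Apply Theorem 2 to $u(\kappa y)$. The resulting sets $\Lambda_n$ are downward closed, so $\mathcal P_{\Lambda_n}$ is invariant under rescaling the variables. We obtain $p\in\mathcal P_{\Lambda_n}\otimes X$ with
$$\mathbb E\big[e^{\|b\|}\|u-p\|_X^2\big]\le Cn^{-2/q}.\tag{6}$$

The form $\mathbf a(v,v)$ lies between $\mathbb E[e^{-\|b\|}\|v\|_V^2]$ and $\mathbb E[e^{\|b\|}\|v\|_V^2]$. As $\mathcal P_{\Lambda_n}$ is finite-dimensional, $\mathbf a$ is bounded and coercive on $\mathcal P_{\Lambda_n}\otimes V$. Hence the Galerkin problems are well posed. For (E), the assertion follows at once from (6).

For (P), put $v=u^{\Lambda_n}-p$ and $\eta=u-p$. Galerkin orthogonality and Young's inequality give
$$\begin{aligned}\frac12\frac d{dt}\mathbb E\|v\|_{L^2}^2+\mathbf a(v,v)&=\mathbb E\langle\partial_t\eta,v\rangle+\mathbf a(\eta,v)\\&\le\frac12\mathbf a(v,v)+\mathbb E\big[e^{\|b\|}(\|\partial_t\eta\|_{V^*}^2+\|\eta\|_V^2)\big].\end{aligned}$$
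Integrate in time, using $v(0)=\eta(0)$ and $X\hookrightarrow C([0,T];L^2(D))$. Since $d_n=\eta-v$, the assertion follows from (6). ∎

## 4. Rough fields: the upper bound

In §§4–6 we work in the trigonometric model with $s\le1/2$. Constants $c,C$ do not depend on $\sigma$, but the meaning of "large $J$" or "large $n$" may.

For $J\ge2$ put $L=J^{s+1/2}/\sigma$, so that $L\le J$. Define
$$\theta(t)=\min(t^{3s},t^s),\qquad\Lambda^J=\Big\{\nu:\sum_j\nu_j\log\big(1+\theta(j/J)\big)\le J\Big\}.$$

**Proposition 6.** We have $\#\Lambda^J\le e^{CJ}$. There is $c_*\in(0,1)$, independent of $\sigma$, such that for large $J$
$$\|u-P_{\Lambda^J}u\|_{L^2(\gamma;X)}\le e^{-c_*L}.$$

*Proof.* The function $k(t)=-\log(1-(1+\theta(t))^{-2/s})$ is decreasing. It is $O(\log(1/t))$ at zero and $O(t^{-2})$ at infinity, so it is integrable. Hence
$$\#\Lambda^J\le e^{2J/s}\sum_\nu\prod_j(1+\theta(j/J))^{-2\nu_j/s}=\exp\Big(\frac{2J}s+\sum_jk(j/J)\Big)\le e^{CJ}.$$

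For the error, let $c_1\le1/4$ be a small constant and set
$$m=\lfloor c_1L\rfloor,\qquad\tau=4m/J\le1,\qquad w_j=\tau\,\theta(j/J).$$
Then
$$\sum_{2^l\le j<2^{l+1}}w_j\sigma^2\lambda_j\le C\tau\sigma^2J^{-2s}\min(2^l/J,J/2^l)^s.$$
For large $J$ we have $m\ge\log J$. Summing Lemma 5 over $l$ gives
$$N_{2m}(w)\le C\sigma J^{-s}\sqrt{\tau(m+\log J)}\le Cm/L\le Cc_1.$$
Fix $c_1$ so that $\sqrt2N_{2m}(w)\le r$. Lemma 4, applied for $k=0,\dots,m$, yields
$$\sum_\nu\Big(\sum_{k\le m}S_k(\nu,w)\Big)\|u_\nu\|^2\le(m+1)M^2.\tag{7}$$

We show that $\sum_{k\le m}S_k(\nu,w)\le e^m$ implies $\nu\in\Lambda^J$. By Maclaurin's inequality, $(S_k/\binom{|\nu|}k)^{1/k}$ is nonincreasing for $1\le k\le|\nu|$. The geometric mean of $|\nu|,\dots,|\nu|-k+1$ is also nonincreasing. Hence so is their product $(k!S_k)^{1/k}$. It follows that $S_k\le(em)^k/k!$ for $k>m$, and
$$\prod_j(1+w_j)^{\nu_j}=\sum_kS_k\le e^m+e^{em}\le e^{4m}.$$
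Concavity gives $\log(1+\tau\theta)\ge\tau\log(1+\theta)$. Therefore $\sum_j\nu_j\log(1+\theta(j/J))\le4m/\tau=J$, as claimed.

By (7), the squared error is at most $(m+1)M^2e^{-m}$. Take $c_*=c_1/4$. ∎

Choosing $J=(\log n)/C$ proves the upper bound in Theorem 1(b).

## 5. A singularity at every scale

Let $B$ be the unit ball. We use a point $x_0\in D$ and a radial function $\phi\in C_c^\infty(B)$ with $0\le\phi\le1$ and $\phi=1$ on $\frac12B$. For $h>0$ put $\phi_h(x)=\phi((x-x_0)/h)$. For $h=4^{-I}$ with $I\in\mathbb N$, put
$$\beta_h=0\quad(d\ge2),\qquad\beta_h=-\log4\sum_{i=1}^I\phi_{2^ih}\quad(d=1).$$

**Proposition 7.** One can choose $x_0$, $\phi$, a bounded connected open set $\Omega\subset\mathbb C$ containing $0$, a circle $\mathcal C\subset\Omega$, a bounded holomorphic function $\Phi$ on $\Omega$, and $\epsilon_0,\delta_0>0$, with the following properties.

1. Every polynomial $\Pi$ satisfies $\max_{\mathcal C}|\Phi-\Pi|\ge2\epsilon_0$.
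2. For each small $h=4^{-I}$ there is $\ell_h\in L^2(D)$ with $\|\ell_h\|_{L^2}\le Ch^{-1-d/2}$ such that the following holds. For every real $g$ with $\|g\|_{C^\vartheta}\le\delta_0$, there is a holomorphic function $F_{g,h}$ on $\Omega$, depending continuously on $g$, with
$$\sup_\Omega|F_{g,h}-\Phi|\le\epsilon_0,\qquad F_{g,h}(z)=\int_D\ell_h\,A_{g+\beta_h+z\phi_h}^{-1}f\quad(z\in\Omega\cap\mathbb R).$$

*Proof.* We construct a closed discrete set $\mathcal Z\subset\mathbb C\setminus\{0\}$ and a meromorphic function $\Phi$ on $\mathbb C$ that has at least one pole, with all poles in $\mathcal Z$. We then show that $F_{g,h}\to\Phi$ uniformly on compact subsets of $\mathbb C\setminus\mathcal Z$ as $h+\|g\|_{C^\vartheta}\to0$.

This suffices. Let $\mathcal C$ be a small circle about a pole $z_0$ of order $k$. The integral $\oint_{\mathcal C}(z-z_0)^{k-1}(\Phi-\Pi)\,dz$ is nonzero and independent of $\Pi$, which gives property 1. For property 2, choose $\Omega\supset\mathcal C\cup\{0\}$ with compact closure in $\mathbb C\setminus\mathcal Z$.

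**The case $d\ge2$.** The pole is a smoothed version of the classical electrostatic (plasmon) resonance of a ball.

*Step 1: invertibility on $\mathbb R^d$.* Let $\Gamma$ be the orthogonal projection of $L^2(\mathbb R^d;\mathbb C^d)$ onto gradient fields. It is a matrix of products of Riesz transforms. Let $q_z=e^{z\phi}-1$. Since $q_z+q_{-z}+q_zq_{-z}=0$,
$$(I+q_z\Gamma)(I+q_{-z}\Gamma)=I+q_z[\Gamma,q_{-z}]\Gamma.$$
Commutators of Riesz transforms with $C_c^\infty$ functions are compact on $L^2$ [U]. The right side is therefore an entire family of compact perturbations of $I$, equal to $I$ at $z=0$. By the analytic Fredholm theorem it is invertible off a closed discrete set. The same holds with $z$ replaced by $-z$. Thus $I+q_z\Gamma$ is invertible outside a closed discrete set $\mathcal Z$ not containing $0$.

*Step 2: a pole.* Fix $E_*\in\mathbb R^d\setminus\{0\}$ and write $a=e^{z\phi}$. The function $w(x)=R(|x|)\,E_*\cdot x/|x|$ solves $\operatorname{div}(a\nabla w)=0$ if, with $\varrho=|x|$,
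$$R'=P/a,\qquad P'=(d-1)(aR/\varrho^2-P/\varrho).$$
Take the solution with $R=\varrho$ near zero. For $\varrho\ge1$ it has the form $R=k_1(z)\varrho+k_2(z)\varrho^{1-d}$, where
$$k_1(z)=\frac{(d-1)R(1)+P(1)}d$$
is entire.

Suppose $\phi=1$ for $\varrho\le1-\epsilon$. Then $(R,P)=(1-\epsilon,e^z)$ at $\varrho=1-\epsilon$. On $[1-\epsilon,1]$ the coefficients of the system are bounded independently of $\epsilon$, locally uniformly in $z$. Hence, as $\epsilon\to0$,
$$k_1(z)\to(d-1+e^z)/d\qquad\text{locally uniformly}.$$
The limit vanishes at $z=\log(d-1)+i\pi$. By Hurwitz's theorem we can fix $\phi$ so that $k_1$ has a zero.

The field $\nabla w-k_1E_*$ is a gradient in $L^2$, and its sum with $q_z\nabla w$ is divergence free. Thus $\nabla w=k_1E_*-\Gamma q_z\nabla w$. Multiply by $q_z$, solve for $q_z\nabla w$, and substitute back. For $z\notin\mathcal Z$ this gives
$$\nabla w=k_1(z)\big[E_*-\Gamma(I+q_z\Gamma)^{-1}q_zE_*\big].$$
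On $\frac12B$ we have $\nabla w=E_*$. So $k_1(z)\ne0$ for $z\notin\mathcal Z$, and
$$E_*-\Gamma(I+q_z\Gamma)^{-1}q_zE_*=E_*/k_1(z)\qquad\text{on }\tfrac12B.\tag{8}$$

*Step 3: transfer to $D$.* Let $u^g=A_g^{-1}f$. Since $f$ is bounded and nonzero, $u^0\in C_{\rm loc}^{1,\vartheta}(D)$, and we can choose $x_0$ with $E_*:=\nabla u^0(x_0)\ne0$. We have
$$A_g(u^g-u^0)=\operatorname{div}((e^g-1)\nabla u^0).$$
The energy estimate and interior Schauder estimates [GT, Chapter 8] show that $\nabla u^g\to\nabla u^0$ uniformly near $x_0$ as $\|g\|_{C^\vartheta}\to0$.

On $D_h=(D-x_0)/h$ put $g_h(x)=g(x_0+hx)$ and $E^g(x)=(\nabla u^g)(x_0+hx)$, and extend both by zero. Let $\Gamma_h$ be the orthogonal projection onto $\nabla H_0^1(D_h)$. Then $\Gamma-\Gamma_h$ is an orthogonal projection. Its range consists of gradients that are divergence free in $D_h$, hence harmonic there. Since $D_h$ contains a ball of radius $c/h$ about zero, the mean value property gives
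$$\|1_B(\Gamma-\Gamma_h)\|\le Ch^{d/2}.\tag{9}$$

With $a=e^{g_h+z\phi}$, define
$$E(z)=E^g-\Gamma_h\big(I+(a-1)\Gamma_h\big)^{-1}e^{g_h}q_zE^g.$$
Let $h+\|g\|_{C^\vartheta}\to0$, with $z$ in a compact subset of $\mathbb C\setminus\mathcal Z$. By (9), $(a-1)\Gamma_h\to q_z\Gamma$ in operator norm, so the inverse exists and is holomorphic in $z$. Also $E^g\to E_*$ in $L^2(B)$. By (8) and (9),
$$E(z)\to E_*/k_1(z)\qquad\text{in }L^2(\tfrac12B),\text{ uniformly in }z.$$

The identity $\Gamma_ha\Gamma_h=\Gamma_h(I+(a-1)\Gamma_h)$ gives $\Gamma_h(aE(z))=\Gamma_h(e^{g_h}E^g)$. Moreover $E(z)$ lies in the range of $\Gamma_h$. For real $z$, these two facts say that $E(z)$ is the rescaled gradient of $A_{g+z\phi_h}^{-1}f$.

Take $\chi\in C_c^\infty(\frac12B)$ with $\int\chi=1$, and set
$$F_{g,h}(z)=\int\chi\,E_*\cdot E(z),\qquad\Phi=\frac{|E_*|^2}{k_1},\qquad\ell_h(x)=-h^{-d-1}(E_*\cdot\nabla\chi)\Big(\frac{x-x_0}h\Big).$$
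Integration by parts gives the required formula for real $z$.

**The case $d=1$.** Fix any admissible $\phi$. Let $f_1'=f$ with $\int_Df_1=0$, and choose $x_0\in D$ with $f_1(x_0)\ne0$. For real $z$, the solution $v=A_{g+\beta_h+z\phi_h}^{-1}f$ satisfies
$$v'=\mu\,\Big(\frac{\int_D\mu f_1}{\int_D\mu}-f_1\Big),\qquad\mu=e^{-g-\beta_h-z\phi_h}.\tag{10}$$
Take $\chi\in C_c^\infty(D\setminus\{x_0\})$ with $\int\chi=1$, and put $\ell_h=-\chi'$. For complex $z$, define $F_{g,h}(z)$ by integrating $\chi$ against the right side of the formula for $v'$.

Put $W(x)=4^{-\sum_{i\ge1}(1-\phi(2^{-i}x))}$. Then $W=1$ on $[-1,1]$ and $0<W(x)\le C(1+|x|)^{-2}$. By the definition of $\beta_h$,
$$e^{-\beta_h(x)}=\begin{cases}h^{-1}W((x-x_0)/h),&|x-x_0|\le\sqrt h,\\1,&|x-x_0|>\sqrt h.\end{cases}$$
Hence $\mu\,dx$ converges weakly to $dx+m(z)\delta_{x_0}$, locally uniformly in $z$, where $m(z)=\int_{\mathbb R}We^{-z\phi}$. Off the zero set $\mathcal Z$ of $|D|+m$ we obtain
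$$F_{g,h}(z)\to\Phi(z):=\frac{m(z)f_1(x_0)}{|D|+m(z)}-\int\chi f_1.$$

The function $|D|+m$ is entire of exponential type. On $\mathbb R$ it is strictly decreasing, with a positive limit at $+\infty$. It is therefore not the exponential of an affine function, and by Hadamard's factorization theorem it has a zero. At that zero $m=-|D|\ne0$, so $\Phi$ has a pole. ∎

## 6. Rough fields: the lower bound

Let $\#\Lambda\le n$ and $\epsilon=\|u-P_\Lambda u\|_{L^2(\gamma;X_0)}$. Let $A\ge1$ be a constant, to be fixed independently of $\sigma$ and $n$. Choose $h=4^{-I}$ so that $J=h^{-d}$ satisfies
$$A^2\log n\le J<4^dA^2\log n.$$
Put $\Xi=J^s/\sigma$, so that $L=\Xi\sqrt J$. Assume for now that $s<1/2$, or that $s=1/2$ and $\sigma\ge A$. Then, for large $n$,
$$\Xi^2\le L/A,\qquad\Xi\sqrt{\log n}\le L/A.\tag{11}$$
Constants $C$ below are also independent of $A$ and $\Lambda$. For large $n$, any fixed power of $J$ times a constant depending on $\sigma$ is at most $e^{\Xi^2}$. We use this to absorb such factors.

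Set $p=P_{\Lambda\cap\Lambda^J}u$. Since $\|\cdot\|_{X_0}\le\|\cdot\|_X$ for $D\subseteq Q$, Proposition 6 gives
$$\|u-p\|_{L^2(\gamma;X_0)}\le\epsilon+e^{-c_*L}.\tag{12}$$

**Step 1: the bump is spread over many coordinates.** Write $\phi_h=\sum_j\xi_j\psi_j$. Repeated integration by parts shows that this series converges uniformly and that
$$|(\phi_h,\varphi_j)|\le CJ^{-1}(1+j/J)^{-2}.$$
With $t=j/J$, it follows that
$$\xi_j^2\le C\,\frac{\Xi^2}J\min(t^{1+2s},t^{-2})\le C\,\frac{\Xi^2}J\log(1+\theta(t)).$$
Writing $|\cdot|$ for the $\ell^2$ norm, we conclude that
$$|\xi|\le C\Xi,\qquad\sum_j\nu_j\xi_j^2\le C\Xi^2\quad(\nu\in\Lambda^J).\tag{13}$$
The second bound is where the global nature of the trigonometric basis enters.

**Step 2: a shift and a functional.** For (E), define a sequence $\eta$ and a functional $\mathcal L$ on $X_0$ by
$$\sum_j\eta_j\psi_j=\beta_h,\qquad\mathcal Lv=\int_D\ell_hv.$$
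For (P), the function $\psi_1$ is a positive constant, and we define instead
$$\sum_j\eta_j\psi_j=\beta_h+3\log J,\qquad\mathcal Lv=J^3\int_0^T\!\!\int_D\ell_hv.$$
In both cases $\|\mathcal L\|$ is bounded by a power of $J$. Also $|\eta|\le C\Xi$. To see this, apply the first bound in (13) at the scales $2^ih$, sum the geometric series, and use $\log J\le CJ^s$.

Let $\mathcal G=\{\|b\|_{C^\vartheta}\le\delta_0\}$. This event does not depend on $n$, and it has positive probability by (5). For $y\in\mathcal G$, $x\in\Omega\cap\mathbb R$ and large $n$,
$$|\mathcal Lu(y+\eta+x\xi)-F_{b(y),h}(x)|\le e^{-J}.\tag{14}$$
For (E), the left side is zero. For (P), put $g=b(y)+\beta_h+x\phi_h$. The shifted solution is $e^{-tJ^3A_g}f$, and
$$J^3\int_0^Te^{-tJ^3A_g}f\,dt=A_g^{-1}f-A_g^{-1}e^{-TJ^3A_g}f.$$
Since $e^g\ge c/J$, we have $A_g\ge c/J$ on $L^2(D)$. The last term thus has norm at most $CJe^{-cTJ^2}$, which proves (14).

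**Step 3: reduction to one complex variable.** Define
$$F(z)=\mathbb E[F_{b,h}(z)\mid\mathcal G],\qquad\Pi(z)=\mathbb E[\mathcal Lp(y+\eta+z\xi)\mid\mathcal G].$$
Then $F$ is holomorphic on $\Omega$ with $|F-\Phi|\le\epsilon_0$, and $\Pi$ is a polynomial. By Proposition 7,
$$\max_{\mathcal C}|F-\Pi|\ge\epsilon_0.\tag{15}$$

For real $v\in\ell^2$, the Cameron–Martin formula and the Cauchy–Schwarz inequality give
$$\mathbb E|\Psi(y+v)|\le e^{|v|^2/2}\|\Psi\|_{L^2(\gamma)}.\tag{16}$$
Fix a nondegenerate closed interval $S\subset\Omega\cap\mathbb R$. Combining (12), (14) and (16),
$$\max_S|F-\Pi|\le e^{C\Xi^2}(\epsilon+e^{-c_*L}).\tag{17}$$

**Step 4: a sparse polynomial grows slowly in the direction $\xi$.** From $H_k'=\sqrt kH_{k-1}$ and Taylor's formula, for $t\in\mathbb C$,
$$\|H_k(\cdot+t)\|_{L^2}^2=\sum_{l\le k}\binom kl\frac{|t|^{2l}}{l!}\le e^{k|t|^2}.$$
By (13), $\|H_\nu(\cdot+z\xi)\|_{L^2}\le e^{C\Xi^2|z|^2}$ for $\nu\in\Lambda^J$. Since $p$ has at most $n$ terms,
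$$\|p(\cdot+z\xi)\|_{L^2(\gamma;X_0)}\le\sqrt n\,\|u\|_{L^2(\gamma;X_0)}\,e^{C\Xi^2|z|^2}.$$
Apply (16) to $\mathcal Lp(\cdot+z\xi)$ with $v=\eta$. For real $x$, apply it instead to $\mathcal Lp$ with $v=\eta+x\xi$. For a suitable constant $C_1$ we get
$$\begin{aligned}|\Pi(z)|&\le\sqrt n\,e^{C_1\Xi^2(1+|z|^2)}&&(z\in\mathbb C),\\|\Pi(x)|&\le e^{C_1\Xi^2(1+x^2)}&&(x\in\mathbb R).\end{aligned}$$

The entire function $\Pi(z)e^{-C_1\Xi^2z^2}$ is thus bounded by $e^{C_1\Xi^2}$ on $\mathbb R$. On the strip $|\operatorname{Im}z|\le R$ it is bounded by $\sqrt n\,e^{C_1\Xi^2(1+2R^2)}$. Let $R_0=\sup_\Omega|z|$ and choose $R=R_0+\sqrt{\log n}/\Xi$. The three-lines theorem, applied in the upper and lower halves of the strip, gives for $z\in\Omega$
$$\begin{aligned}\log|\Pi(z)|&\le C_1\Xi^2(1+R_0^2)+\frac{R_0}R\Big(\frac12\log n+2C_1\Xi^2R^2\Big)\\&\le C\big(\Xi^2+\Xi\sqrt{\log n}\big).\end{aligned}$$
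By (11) and the boundedness of $F$,
$$\sup_\Omega|F-\Pi|\le e^{CL/A}.\tag{18}$$

**Step 5: conclusion.** By the two-constants theorem [Ra, §4.3], there is $\kappa\in(0,1)$, depending only on $\Omega$, $S$ and $\mathcal C$, such that every bounded holomorphic $\Psi$ on $\Omega$ satisfies
$$\max_{\mathcal C}|\Psi|\le\big(\max_S|\Psi|\big)^\kappa\big(\sup_\Omega|\Psi|\big)^{1-\kappa}.$$
Apply this to $F-\Pi$. From (11), (15), (17) and (18),
$$\epsilon_0\le e^{C_2L/A}(\epsilon+e^{-c_*L})^\kappa,$$
where $C_2$ is independent of $A$, $\sigma$, $n$ and $\Lambda$. Now fix $A=\max(1,2C_2/(\kappa c_*))$. Then
$$\epsilon+e^{-c_*L}\ge\epsilon_0^{1/\kappa}e^{-c_*L/2},$$
so $\epsilon\ge e^{-c_*L}$ for large $n$. Since $L\le C\sigma^{-1}(\log n)^{s+1/2}$ for this fixed $A$, we obtain the lower bound of Theorem 1(b) in $X_0$, and hence in $X$.

The case $s=1/2$ with $1\le\sigma<A$ remains. Here Theorem 1(c), proved next, gives $e_n\ge n^{-1}\ge n^{-A/\sigma}$ for large $n$. ∎

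## 7. No representation gives a rate above $s$

We prove Theorem 1(c). It implies the lower bound in Theorem 1(a), because $P_\Lambda u$ takes values in a space of dimension at most $\#\Lambda$. In this section $s>0$ is arbitrary, and constants may depend on $\sigma$.

For (E), put $U=u$ and $R=0$. For (P), put $U=\int_0^Tu\,dt$ and $R=u(T)$. Then $A_bU=f-R$. As functions of $b$, the maps $U$ and $R$ satisfy (H), with values in $V$ and $L^2(D)$ respectively. The map $u\mapsto U$ is bounded and linear from $X$ to $V$. So it suffices to prove the assertion for $U$ and subspaces of $V$.

The spectral theorem gives $(U,f)>0$, so $\overline U=\mathbb EU\ne0$. Choose $i\in\{1,\dots,d\}$ and $\chi\in C_c^\infty(D)$ with $\int\chi\,\partial_i\overline U=1$.

Let $I_N$ be the set of $j$ for which all one-dimensional frequencies $k_1,\dots,k_d$ of $\varphi_j$ lie in $[N,2N]$. Then $\#I_N\asymp N^d$, and $j\asymp N^d$ on $I_N$. For $j\in I_N$ put
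$$v_j=\omega_j^{-2}\chi\,\partial_i\varphi_j,\qquad w_j=DU(b)[\varphi_j],\qquad\overline w_j=\mathbb Ew_j.$$
Any fixed partial derivative maps these $\varphi_j$ to an orthogonal family in $L^2(Q)$. Therefore
$$\|v_j\|_{L^2}\le C/N,\qquad\Big\|\sum_{j\in I_N}t_jv_j\Big\|_V\le C\|t\|_{\ell^2}.\tag{19}$$

Differentiating $A_bU=f-R$ gives, for all $v\in V$,
$$\int e^b(\nabla w_j+\varphi_j\nabla U)\cdot\nabla v=-(DR(b)[\varphi_j],v).$$
Cauchy's estimates bound $\|w_j\|_V$ and $\|DR(b)[\varphi_j]\|_{L^2}$ by $Ce^{C\|b\|}$, uniformly in $j$.

Fix $b$, and test with $v=av_j$, where $a$ is smooth and $\|ae^b-1\|_\infty\le\delta$. By (19),
$$\Big|\int(\nabla w_j+\varphi_j\nabla U)\cdot\nabla v_j\Big|\le C_b\delta+C_{b,a}/N.$$
Since $\delta$ is arbitrary, the maximum of the left side over $I_N$ tends to zero as $N\to\infty$. It is also bounded by $Ce^{C\|b\|}$. By dominated convergence, uniformly for $j\in I_N$,
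$$(\overline w_j,v_j)_V=-\sum_{l=1}^d\int\chi\,\partial_l\overline U\;\frac{\varphi_j\,\partial_l\partial_i\varphi_j}{\omega_j^2}+o(1).$$

The fraction is a sum of a bounded number of exponentials with bounded coefficients. Its constant term is $-\delta_{li}\pi^{-d}k_i^2/\omega_j^2$, and all its other frequencies have length at least $2N$. Since $k_i^2/\omega_j^2\ge1/(4d)$, the Riemann–Lebesgue lemma gives
$$(\overline w_j,v_j)_V\ge c>0\qquad(j\in I_N,\ N\text{ large}).$$

Let $P$ be an orthogonal projection in $V$ of rank at most $n$. By the dual form of (19), $\sum_{j\in I_N}\|Pv_j\|_V^2\le Cn$. Since $v_j$ and $\overline w_j$ are bounded in $V$,
$$\begin{aligned}c\,\#I_N&\le\sum_{j\in I_N}\big[((I-P)\overline w_j,v_j)_V+(\overline w_j,Pv_j)_V\big]\\&\le C\sqrt{\#I_N}\,\Big[\Big(\sum_{j\in I_N}\|(I-P)\overline w_j\|_V^2\Big)^{1/2}+\sqrt n\Big].\end{aligned}$$
Take $N$ to be a sufficiently large constant multiple of $n^{1/d}$. Then $\sum_{j\in I_N}\|(I-P)\overline w_j\|_V^2\ge cn$.

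Finally, Gaussian integration by parts gives $\mathbb E[y_jU]=\sigma\sqrt{\lambda_j}\,\overline w_j$. By Bessel's inequality,
$$\mathbb E\|(I-P)U\|_V^2\ge\sum_{j\in I_N}\sigma^2\lambda_j\|(I-P)\overline w_j\|_V^2\ge c\,n^{-2s}.$$
This completes the proof of Theorem 1. ∎
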